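\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\PGL}{\textup{PGL}}
\newcommand{\SO}{\textup{SO}}
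\newcommand{\Sp}{\textup{Sp}}
\newcommand{\Spin}{\textup{Spin}}
\newcommand{\BG}{\textup{B}G}
\newcommand{\Stck}{\textup{\bfseries Stck}}
\newcommand{\Var}{\textup{\bfseries Var}}
\newcommand{\LG}{\textup{\bfseries LG}}
\newcommand{\Fun}{\textup{\bfseries Fun}}
\newcommand{\K}{\textup{K}_0}
\newcommand{\Kt}{\widetilde{\textup{K}}_0}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\val}{val}

\title{\Large\textbf{The Arithmetic-Geometric Correspondence for Arbitrary Groups \\ and the Lifting of Characters}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a connected group $G$, Gonz\'alez-Prieto, Hablicsek and Vogel related the Topological Quantum Field Theory (TQFT) of virtual classes of $G$-character stacks to the character theory of $G(\FF_q)$. We extend this correspondence to every affine algebraic group and show that its target is unique. We then study the reverse direction, in the Grothendieck ring of stacks. For every connected solvable complex group, we lift the sums of equidimensional characters to eigenvectors of the handle operator and obtain a motivic Frobenius formula. In contrast, we prove that the finite generation hypothesis under which the correspondence has been applied is false for every simple group other than $\SL_3$, $\PGL_n$, $\SO_n$, $\Sp_{2n}$ and $G_2$. The proof uses integration over a valued field to find the degrees of the Deligne--Lusztig characters inside the geometric theory.
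\end{abstract}

\section{Introduction}

Let $\Sigma_g$ be the closed oriented surface of genus $g$. By a formula going back to Frobenius, the homomorphisms from $\pi_1(\Sigma_g)$ to a finite group $\Gamma$ are counted by the degrees of its irreducible characters:
\begin{equation}\label{eq:frobenius}
\frac{|\Hom(\pi_1(\Sigma_g),\Gamma)|}{|\Gamma|}=\sum_{\chi\in\hat\Gamma}\left(\frac{|\Gamma|}{\chi(1)}\right)^{2g-2}.
\end{equation}
For an algebraic group $G$, the counterpart of the left-hand side is the character stack $\XX_G(\Sigma_g)$. Its invariants have been approached from two sides.
\begin{itemize}
\item \emph{Arithmetically}, following Hausel and Rodr\'iguez-Villegas \cite{HRV}, one applies \eqref{eq:frobenius} to the groups $G(\FF_q)$.
\item \emph{Geometrically}, following Logares, Mu\~noz and Newstead \cite{LMN}, one cuts the surface into handles and stratifies. This led to lax monoidal TQFTs \cite{GLM}, and to virtual classes for $\SL_2$ \cite{GP}, for the affine group of the line \cite{GLMaff}, and for triangular groups of small rank \cite{HV,Vogel}.
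\end{itemize}

Gonz\'alez-Prieto, Hablicsek and Vogel \cite{GHV} connected the two. They construct a lax TQFT $Z_G$ computing the classes $[\XX_G(W)]$ in the Grothendieck ring of stacks, a Landau--Ginzburg variant $Z_G^{\LG}$, and a TQFT $Z^\#_\Gamma$ for each finite group $\Gamma$. Their main theorem \cite[Theorem 5]{GHV}, the \emph{arithmetic-geometric correspondence}, provides natural transformations $Z_G\Leftrightarrow Z_G^{\LG}\Rightarrow Z^\#_{G(\FF_q)}$ when $G$ is connected.

The applications in \cite{GHV} concern the handle operator $h$ on $Z_G(S^1)$ and the module
\[ \mathcal V_G=\langle v_0,v_1,v_2,\ldots\rangle,\qquad v_g=h^g(v_0), \]
where $v_0$ is the vector attached to the disc. Assuming that $\mathcal V_G$ is finitely generated, one matrix determines the character degrees of all the groups $G(\FF_q)$ \cite[Theorem 6]{GHV}. In the other direction, sums of characters of equal degree are lifted there to eigenvectors of $h$ for a few groups, among them the unitriangular groups of ranks $3$ and $4$.

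In this paper we remove the connectedness assumption. We also settle the finite generation problem for all connected solvable groups, in Ekedahl's version of the Grothendieck ring, and for all simple groups outside a short list.

\paragraph{The correspondence.}
Let $G$ be an affine algebraic group over $\FF_q$, not necessarily connected or smooth. For $\tau\in H^1(\FF_q,G)$, let $G_\tau$ be the automorphism group of the corresponding torsor. These groups are the pure inner forms of $G$.

\begin{introthm}[Theorem \ref{thm:corr}]\label{intro:corr}
In every dimension $n\ge1$, there are natural transformations
\[ Z_G\ \Longleftrightarrow\ Z_G^{\LG}\ \Longrightarrow\ \bigoplus_{\tau\in H^1(\FF_q,G)}Z^\#_{G_\tau(\FF_q)} . \]
The direct sum is the unique TQFT spanned by the image of a monoidal natural transformation from $Z_G$ which extends point counting. For $n\geq2$, point counting extends to a natural transformation $Z_G\Rightarrow Z^\#_{G(\FF_q)}$ if and only if $\pi_0(G)(\FF_q)$ is trivial.
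\end{introthm}

For connected $G$ there is one summand, and we recover the main theorem of \cite{GHV}. The proof is short. Disconnected groups are touched on in \cite[Remark 6.2]{GHV} by means of basepoints, and treating all pure inner forms together is a familiar idea in character theory \cite{Boy}.

\paragraph{Solvable groups.}
The reverse direction is more delicate, since point counts do not determine virtual classes. We write $\K$ for the Grothendieck ring of \cite{GHV}, which has only scissor relations, $\Kt$ for Ekedahl's quotient by the vector bundle relations, and $\LL=[\AA^1]$.

\begin{introthm}[Theorem \ref{thm:solv} and Corollary \ref{cor:solv}]\label{intro:solv}
Let $G$ be a connected solvable complex group. There are distinct elements $\lambda_1,\ldots,\lambda_r$, each of the form $(m\LL^a(\LL-1)^b)^2$, such that
\[ (h-\lambda_1)\cdots(h-\lambda_r)\,v_0=0\quad\text{in }\Kt(\Stck_{[G/G]}). \]
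After inverting the differences $\lambda_i-\lambda_j$, the vector $v_0$ is a sum of eigenvectors which lift the sums of equidimensional characters, and there are classes $n_i$ with
\[ [\XX_G(\Sigma_g)]=\sum_i n_i\lambda_i^{g-1}\qquad\text{for all }g\geq1. \]
\end{introthm}

\paragraph{Reductive groups.}
An irreducible Deligne--Lusztig character $\chi$ attached to a maximal torus $T$ satisfies $(|G(\FF_q)|/\chi(1))^2=q^{\dim G-\dim T}|T(\FF_q)|^2$ \cite{DL}. We show that the geometric theory sees this eigenvalue, for tori over arbitrary extensions of $\CC$.

\begin{introthm}[Theorem \ref{thm:torus}]\label{intro:torus}
Let $G$ be a connected reductive complex group, $F\supset\CC$ a field, and $T\subset G_F$ a maximal torus. There is a $\K(\Var_\CC)$-linear map $\K(\Var_G)\to\K(\Var_F)$ which, for every $g$, sends the pullback of $v_g$ to
\[ \big(\LL^{\dim G-\dim T}\,[T]^2\big)^g \]
modulo classes of varieties over nontrivial subextensions of the splitting field of $T$.
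\end{introthm}

Tori over finite fields split over cyclic extensions. Over $F$, any subgroup of the Weyl group can be the Galois group, and then $[T]$ need not satisfy any polynomial equation over $\ZZ[\LL]$. This has the following consequence. Simple groups are allowed to have a finite centre.

\begin{introthm}[Theorems \ref{thm:fail} and \ref{thm:slp}]\label{intro:fail}
Let $G$ be a simple complex group which is not isomorphic to one of
\[ \SL_3,\qquad \PGL_n,\qquad \SO_n,\qquad \Sp_{2n},\qquad G_2 . \]
Then $\mathcal V_G$ is not finitely generated, and $v_0$ is not a sum of eigenvectors of $h$. If moreover $G$ is not $\SL_p$ with $p$ prime, both statements remain true in $\Kt$, even after inverting all nonzero polynomials in $\LL$.
\end{introthm}

Thus the hypothesis of \cite[Theorem 6]{GHV} fails for $\SL_n$ with $n\ge4$, for $\Spin_n$ with $n\geq6$, and in types $F_4$, $E_6$, $E_7$, $E_8$. The displayed groups are exactly the stably Cayley simple groups of Lemire, Popov and Reichstein \cite[Theorem 1.28]{LPR}. We do not decide finite generation for these groups, nor for $\SL_p$ in $\Kt$. The Hodge-theoretic analogue of finite generation was suggested in \cite{GLM}. It is not contradicted by Theorem \ref{intro:fail}, whose proof uses torsion information.

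\paragraph{Structure of the document.}
Section \ref{sec:prelim} fixes notation. Theorems \ref{intro:corr}, \ref{intro:solv} and \ref{intro:torus} are proved in Sections \ref{sec:arith}, \ref{sec:solv} and \ref{sec:tori}, which are independent of one another. In Section \ref{sec:app} we prove Theorem \ref{intro:fail}.

\section{Character stack TQFT}\label{sec:prelim}

\subsection{Grothendieck rings}
All algebraic groups are affine. All stacks are algebraic and of finite type, with affine stabilizers. The group $\K(\Stck_{\mathfrak S})$ is generated by the stacks over $\mathfrak S$, modulo scissor relations. In its quotient $\Kt(\Stck_{\mathfrak S})$ one also imposes $[\mathfrak E]=\LL^r[\mathfrak Y]$ for each vector bundle $\mathfrak E\to\mathfrak Y$ of rank $r$.

We use two standard facts \cite[\S1]{Eke}, \cite[\S3]{Bri}. Both come from stratifying a stack by quotients $[Y/\GL_r]$, which can be done over any base.
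\begin{enumerate}
\item[(K1)] For a variety $S$, the group $\Kt(\Stck_S)$ is the localization $\mathcal M_S$ of $\K(\Var_S)$ at $\LL$ and all $\LL^j-1$, $j\geq1$.
\item[(K2)] If $\pi$ is a torsor under a special group $G$, for instance a connected solvable complex group, then $\pi_!\pi^*$ is multiplication by $[G]$ on $\Kt$.
\end{enumerate}

\subsection{The handle operator}\label{sec:handle}
Let $M$ be a compact manifold, and let $\Pi$ be a finitely generated groupoid equivalent to its fundamental groupoid $\Pi(M)$. The character stack of \cite{GHV} is
\[ \XX_G(M)=\Big[\Hom(\Pi,G)\Big/\prod_{x\in\Pi}G\Big], \]
where $(g_x)$ sends $\rho(\gamma)$ to $g_y\rho(\gamma)g_x^{-1}$ for $\gamma:x\to y$. One has $Z_G(M)=\K(\Stck_{\XX_G(M)})$, and a bordism $W$ acts by pullback and pushforward through $\XX_G(W)$.

In dimension $2$, let $h$ be the image of the torus with one incoming and one outgoing circle. The vector $v_g\in\K(\Stck_{[G/G]})$ is the image of the surface of genus $g$ with one outgoing circle. It is the class of $[G^{2g}/G]$, mapped to $[G/G]$ by
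\[ \mu_g:G^{2g}\to G,\qquad (A_1,B_1,\ldots,A_g,B_g)\mapsto[A_1,B_1]\cdots[A_g,B_g], \]
where $[A,B]=ABA^{-1}B^{-1}$. Its pullback along $\pi:G\to[G/G]$ is the class $[\mu_g]$.

If $\mathcal V_G$ is finitely generated, there is a relation
\begin{equation}\label{eq:relation}
v_n=a_0v_0+\cdots+a_{n-1}v_{n-1}
\end{equation}
with coefficients in the ring of scalars. By the Cayley--Hamilton theorem, the same holds whenever $v_0$ lies in some finitely generated $h$-stable submodule, and in particular when it is a sum of eigenvectors. Conversely, \eqref{eq:relation} implies that $v_0,\ldots,v_{n-1}$ generate $\mathcal V_G$.

The following identities will be used in Sections \ref{sec:solv} and \ref{sec:tori}:
\begin{equation}\label{eq:comm}
[A,cB]=(AcA^{-1})\,[A,B]\,c^{-1},\qquad [c^{-1}A,B]=c^{-1}\,[A,B]\,(BcB^{-1}).
\end{equation}

\section{Arithmetic TQFT of an arbitrary group}\label{sec:arith}

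In this section $G$ is defined over $\FF_q$. A group over a finitely generated ring $R$ is treated by first changing base along $R\to\FF_q$.

\subsection{Pure inner forms}
For an essentially finite groupoid $\mathcal C$, let $\CC^{\mathcal C}$ be the space of functions on its isomorphism classes. For a finite group $\Gamma$ one has $Z^\#_\Gamma(M)=\CC^{\Fun(\Pi(M),\Gamma)}$. Bordisms act by pullback followed by summation over fibres, weighted by groupoid cardinality. In dimension $2$, by \cite[\S2 and Proposition 4.10]{GHV}, the handle operator and the vector of the disc are
\begin{equation}\label{eq:finite}
h^\#\chi=\Big(\frac{|\Gamma|}{\chi(1)}\Big)^2\chi\quad(\chi\in\hat\Gamma),\qquad \delta_1=\sum_{\chi\in\hat\Gamma}\frac{\chi(1)}{|\Gamma|}\chi .
\end{equation}

The \emph{direct sum} of finitely many TQFTs $Z_\tau$ is defined as follows \cite{Sawin}. It sends a connected manifold $M$ to $\bigoplus_\tau Z_\tau(M)$, and disjoint unions to tensor products. It sends a connected bordism $W$ to $\sum_\tau Z_\tau(W)$, where $Z_\tau(W)$ acts between the summands in which every boundary component has the label $\tau$.

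Every $G$-torsor over $\FF_q$ has a point over $\overline{\FF}_q$. By Lang's theorem \cite{Lang}, the set $H^1(\FF_q,G)$ is therefore the finite set of orbits of $\pi_0(G)(\overline{\FF}_q)$ acting on itself by Frobenius-twisted conjugation. The stabilizer of $1$ is $\pi_0(G)(\FF_q)$. Hence $H^1(\FF_q,G)$ is a single point if and only if $\pi_0(G)(\FF_q)$ is trivial.

Let $Z_G^{\FF_q}$ be the TQFT $M\mapsto\CC^{\XX_G(M)(\FF_q)}$ of \cite[Definition 4.18]{GHV}.

\begin{proposition}\label{prop:forms}
There is an isomorphism of TQFTs $Z_G^{\FF_q}\cong\bigoplus_\tau Z^\#_{G_\tau(\FF_q)}$.
\end{proposition}
\begin{proof}
A point of $\XX_G(M)$ over a scheme $S$ consists of $G$-torsors $P_x$ over $S$, one for each object of $\Pi$, and an equivariant map $\rho:\prod_xP_x\to\Hom(\Pi,G)$. For $\gamma:x\to y$, the rule $p_x\mapsto\rho(p)(\gamma)^{-1}p_y$ is a well-defined isomorphism $P_x\to P_y$, compatible with composition. Conversely, such isomorphisms determine $\rho$ by the same rule. Thus
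\[ \XX_G(M)(S)\simeq\Fun(\Pi(M),\BG(S)), \]
and restriction maps correspond to precomposition.

The groupoid $\BG(\FF_q)$ is the disjoint union of the groups $G_\tau(\FF_q)$. A functor from a connected groupoid takes values in one component. So for connected $M$,
\[ \XX_G(M)(\FF_q)\simeq\bigsqcup_\tau\Fun(\Pi(M),G_\tau(\FF_q)). \]
The same applies to a connected bordism, and restriction to a boundary component preserves $\tau$. This is the description of the direct sum given above.
\end{proof}

\subsection{Comparison with the character stack TQFT}
The theory $Z_G^{\LG}$ is defined like $Z_G$, using pairs $(\mathfrak Y,f)$ with $f\in\CC^{\mathfrak Y(\FF_q)}$. Adding the function $1$, and forgetting $f$, give natural transformations $Z_G\Leftrightarrow Z_G^{\LG}$. We say that an additive natural transformation from $Z_G$ to a complex TQFT \emph{extends point counting} if its component at $\varnothing$ sends $[\mathfrak Y]$ to the groupoid cardinality of $\mathfrak Y(\FF_q)$.

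\begin{theorem}\label{thm:corr}
Let $G$ be any affine algebraic group over $\FF_q$, and consider bordisms of dimension $n\ge1$.
\begin{enumerate}[(i)]
\item Summation over fibres is a monoidal natural transformation $\int:Z_G^{\LG}\Rightarrow\bigoplus_\tau Z^\#_{G_\tau(\FF_q)}$. Its restriction to $Z_G$ extends point counting, and the image of this restriction spans the target.
\item If a monoidal natural transformation $\theta:Z_G\Rightarrow Z$ extends point counting and its image spans the TQFT $Z$, then there is a unique isomorphism $Z\cong\bigoplus_\tau Z^\#_{G_\tau(\FF_q)}$ carrying $\theta$ to $\int$.
\item For $n\geq2$, a natural transformation $Z_G\Rightarrow Z^\#_{G(\FF_q)}$ extending point counting exists if and only if $\pi_0(G)(\FF_q)$ is trivial.
\end{enumerate}
\end{theorem}
\begin{proof}
\textit{(i)} Summation over fibres defines natural transformations from $Z_G$ and $Z_G^{\LG}$ to $Z_G^{\FF_q}$, for any $G$ \cite[Propositions 4.14 and 5.7]{GHV}. They are monoidal because groupoid cardinality is multiplicative. Compose with Proposition \ref{prop:forms}. The class of a point $x:\Spec\FF_q\to\XX_G(M)$ is sent to $|\Aut(x)|$ times the characteristic function of $x$, so the image spans.

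\textit{(ii)} The cylinder $W:M\sqcup\overline M\to\varnothing$ gives a perfect pairing between $Z(M)$ and $Z(\overline M)$. Extend $\theta$ linearly to $Z_G\otimes_\ZZ\CC$. As the image spans, $\theta(a)=0$ if and only if $\theta(a)$ pairs to zero with every $\theta(b)$. This pairing is the point count of $Z_G(W)(a\times b)$, which does not involve $Z$. Hence $\theta$ and $\int$ are surjections from $Z_G\otimes_\ZZ\CC$ with the same kernel.

\textit{(iii)} If $\pi_0(G)(\FF_q)$ is trivial, the sum in (i) has one term. Conversely, naturality for the sphere $S^n$ gives $\sum_\tau|G_\tau(\FF_q)|^{-1}=|G(\FF_q)|^{-1}$. This forces $H^1(\FF_q,G)$ to be a point.
\end{proof}

\section{From characters to geometry: solvable groups}\label{sec:solv}

Let $G$ be a connected solvable complex group, embedded in the upper triangular matrices. We carry out in families the induction over normal subgroups that underlies Kirillov's orbit method \cite{Kir}.

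\subsection{Varieties with exponentials}
For a field $F\supset\CC$, let $\mathcal E_F$ be the Grothendieck group of varieties with exponentials over $G_F$, localized as in (K1). It is generated by classes $[X,f]$ with $X\to G_F$ and $f:X\to\AA^1$. We need three facts from \cite[Lemmas 1.1.3, 1.1.4, 1.1.8 and their proofs]{CLL}.
\begin{itemize}
\item The map $\mathcal M_{G_F}\to\mathcal E_F$, $[X]\mapsto[X,0]$, is injective.
\item If $\GG_a$ acts on $X$ over the base and $f(s\cdot x)=f(x)+s$, then $[X,f]=0$.
\item A family of classes which vanishes at the generic point of a parameter variety vanishes over a dense open subset.
\end{itemize}
We make $\mathcal E_F$ a ring by convolution: the maps to $G_F$ are multiplied and the functions are added.

For a closed subgroup $H\subset G_F$, let $\kappa_H\in\mathcal E_F$ be the class of the commutator map $H^2\to G_F$. For a unipotent subgroup $N\subset G_F$ and a homomorphism $\psi:N\to\GG_a$, put $e_\psi=\LL^{-\dim N}[N,\psi]$. This is an idempotent. It commutes with $\kappa_H$ if $N\subset H$, since $n[A,B]=[nAn^{-1},nBn^{-1}]n$.

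\begin{lemma}\label{lem:clifford}
If $N$ is normal in $H$ and $H'\subset H$ is the stabilizer of $\psi$, then $\kappa_He_\psi=\kappa_{H'}e_\psi$.
\end{lemma}
\begin{proof}
Up to the factor $\LL^{-2\dim N}$, the element $\kappa_He_\psi=e_\psi\kappa_He_\psi$ is the class of $N\times H^2\times N$, with the map $n_1[A,B]n_2$ and the function $\psi(n_1)+\psi(n_2)$.

Stratify $H\setminus H'$ so that each stratum has a morphism $A\mapsto X(A)\in\Lie N$ with $d\psi(X(A)-AX(A)A^{-1})=1$. Where $A\notin H'$, let $s\in\GG_a$ act by
\[ (n_1,A,B,n_2)\mapsto(n_1Ac^{-1}A^{-1},\,A,\,cB,\,cn_2),\qquad c=\exp(sX(A)). \]
By \eqref{eq:comm}, this preserves the map to $G_F$. It adds $s$ to the function, so this locus contributes zero.

Where $A\in H'$ and $B\notin H'$, use instead $(n_1c,\,c^{-1}A,\,B,\,Bc^{-1}B^{-1}n_2)$ with $c=\exp(sX(B))$. This preserves the locus because $N\subset H'$. Only the locus $A,B\in H'$ remains.
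\end{proof}

\subsection{A motivic Frobenius formula}

\begin{theorem}\label{thm:solv}
There is a finite set $\Lambda$ of polynomials $(m\LL^a(\LL-1)^b)^2$, with integers $m\geq1$ and $a,b\geq0$, such that $\prod_{\lambda\in\Lambda}(h-\lambda)v_0=0$ in $\Kt(\Stck_{[G/G]})$.
\end{theorem}
\begin{proof}
We claim that for every $(F,H,N,\psi)$ as above, with $N$ normal in $H$, there is such a set with
\begin{equation}\label{eq:claim}
\prod_{\lambda\in\Lambda}(\kappa_H-\lambda)\,e_\psi=0 .
\end{equation}
We use descending induction on $\dim N$. Since $\kappa_H^je_\psi=(\kappa_He_\psi)^j$ for $j\geq1$, Lemma \ref{lem:clifford} allows us to assume that $H$ fixes $\psi$. Let $H_u$ be the subgroup of unipotent elements of $H$. The quotient $D=H/H_u$ is a subgroup of a split torus.

Suppose that $N=H_u$. Then $H/\ker\psi$ is a central extension of $D$ by a subgroup of $\GG_a$. Its commutator pairing is trivial, as $\Hom(D,\GG_a)=0$ over $\overline F$. Thus all commutators lie in $\ker\psi$, and $\kappa_He_\psi=[H]^2e_\psi$. Since $F$ contains all roots of unity, $[H]=[D]\LL^{\dim H_u}$ has the form $m\LL^a(\LL-1)^b$.

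Suppose that $N\neq H_u$. The action of $H$ on $\Lie H_u/\Lie N$ is triangularizable over $F$, so it has a stable line. This gives a normal subgroup $N_1$ of $H$ with $N\subset N_1\subset H_u$ and $\dim N_1=\dim N+1$. The unipotent group $N_1/\ker\psi$ has dimension at most $2$, so it is a vector group. Hence $\psi$ extends to a homomorphism $\psi_1:N_1\to\GG_a$, and there is a homomorphism $\sigma:N_1\to\GG_a$ with kernel $N$. Consider the family
\[ \LL^{-\dim N_1}\,[\AA^1\times N_1,\ \psi_1+s\sigma] \]
over $\AA^1\times G_F$, where $s$ is the coordinate on $\AA^1$. Its pushforward to $G_F$ is $e_\psi$, since the locus $\sigma\neq0$ contributes zero. Its value at a point $s$ is $e_{\psi_1+s\sigma}\in\mathcal E_{F(s)}$.

By induction, each of these values satisfies an equation \eqref{eq:claim}. The equation at the generic point holds over the complement of finitely many closed points. Take the union of the sets $\Lambda$ for the generic point and for these closed points. The resulting product kills the whole family, and hence $e_\psi$. This proves the claim.

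For $F=\CC$, $H=G$ and $N=1$, we have $\kappa_G^g=[\mu_g]$. So the claim says that $\pi^*\prod_\lambda(h-\lambda)v_0=0$ in $\mathcal M_G$. The map $\pi^*$ is injective by (K2), because $[G]$ is invertible.
\end{proof}

Write $\Lambda=\{\lambda_1,\ldots,\lambda_r\}$, invert the differences $\lambda_i-\lambda_j$ for $i\neq j$, and put
\[ e_i=\prod_{j\neq i}\frac{h-\lambda_j}{\lambda_i-\lambda_j}\,v_0,\qquad n_i=\lambda_i\,\varepsilon(e_i), \]
where $\varepsilon$ is the map attached to the disc $S^1\to\varnothing$.

\begin{corollary}\label{cor:solv}
We have $v_0=\sum_ie_i$, $he_i=\lambda_ie_i$, and $[\XX_G(\Sigma_g)]=\sum_in_i\lambda_i^{g-1}$ for $g\ge1$. Moreover, $G$ has a model over a finitely generated ring $R\subset\CC$ with the following property. For every $R\to\FF_q$ such that the $\lambda_i(q)$ are distinct, each character degree of $G(\FF_q)$ is one of the numbers $d_i=|G(\FF_q)|/\sqrt{\lambda_i(q)}$, and
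\[ \int e_i=\frac{d_i}{|G(\FF_q)|}\sum_{\chi(1)=d_i}\chi,\qquad \int n_i=\#\{\chi:\chi(1)=d_i\}. \]
\end{corollary}
\begin{proof}
The first assertions follow from Lagrange interpolation and $[\XX_G(\Sigma_g)]=\varepsilon(h^gv_0)$. After pulling back to $G$ and clearing denominators, the identity of Theorem \ref{thm:solv} follows from finitely many scissor relations. It therefore holds over some $R$, for a smooth model with connected fibres. Counting points gives $\prod_i(h^\#-\lambda_i(q))\delta_1=0$. The remaining assertions now follow from \eqref{eq:finite}, since the disc sends $\chi$ to $\chi(1)/|G(\FF_q)|$.
\end{proof}

\section{From characters to geometry: maximal tori}\label{sec:tori}

Let $G\subset\GL_r$ be a connected reductive complex group, $F\supset\CC$ a field, and $T\subset G_F$ a maximal torus with splitting field $E$. Let $\mathcal I\subset\K(\Var_F)$ be the sum of the images of the groups $\K(\Var_{F'})$, for $F\subsetneq F'\subset E$. It is an ideal.

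\begin{theorem}\label{thm:torus}
There is a $\K(\Var_\CC)$-linear map $m_T:\K(\Var_G)\to\K(\Var_F)$ such that
\[ m_T([\mu_g])\equiv\big(\LL^{\dim G-\dim T}[T]^2\big)^g\pmod{\mathcal I}\qquad\text{for all }g\geq0. \]
\end{theorem}

The map $m_T$ integrates against a character of a congruence subgroup. Its construction is modelled on the minimal $K$-types of $p$-adic groups and their intertwining \cite{Howe,MP}.

\subsection{The motivic volume}
Let $K=F((t))$. Let $\OO$ be the valuation ring of $\Kb$, with maximal ideal $\mm$ and residue field $\overline F$. A bar over an integral point denotes its reduction. A \emph{semi-algebraic} subset of a $K$-variety is a set of $\Kb$-points given, on affine charts, by a Boolean combination of inequalities $\val f\leq\val g$. Maps are semi-algebraic if their graphs are. All semi-algebraic sets and maps below are defined over $K$.

The theory of Hrushovski and Kazhdan \cite{HK}, in the form of \cite[Theorem 2.5.1]{NP}, attaches to each semi-algebraic set $S$ a class $\Vol(S)\in\K(\Var_F)$. We forget the monodromy action. The volume has the following properties.
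\begin{enumerate}
\item[(V1)] It is additive, multiplicative, and invariant under semi-algebraic bijections.
\item[(V2)] If $\mathcal X$ is smooth of finite type over $F[[t]]$ and $Y$ is a subvariety of its special fibre, then the set of points of $\mathcal X(\OO)$ reducing into $Y$ has volume $[Y]$.
\item[(V3)] For an $F$-variety $Y$, we have $\Vol(Y(\Kb))=[Y]$.
\item[(V4)] If $F'/F$ is finite and $S$ has a semi-algebraic map to $\Spec F'((t))$, then $\Vol(S)$ lies in the image of $\K(\Var_{F'})$.
\end{enumerate}
The cited theorem contains (V1), and (V2) when $Y$ is the whole special fibre. Removing a closed subset from $\mathcal X$ gives (V2) for open $Y$, and additivity gives the rest. Property (V3) follows from (V2) for smooth projective $Y$, and these generate $\K(\Var_F)$.

In (V4), the set $S$ comes from a semi-algebraic set over $F'((t))$. By claim (a) in the proof of the cited theorem, the Grothendieck group of such sets is spanned by products $\mathcal X(\OO)\times\val^{-1}(\Delta)$. Here $\Delta$ is a polyhedron, and $\mathcal X$ is a smooth equivariant model over the ring of integral Puiseux series with coefficients in $F'$. Such a model is also smooth over the corresponding ring for $F$. So the volume of the product over $K$ is a multiple of the class of the special fibre, which is an $F'$-variety.

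\subsection{Construction of the functional}
Fix a maximal torus $T_0\subset G$ over $\CC$. After conjugating $T$ by $G(F)$, we may assume that its maximal split subtorus $Z$ lies in $T_0$. The centralizer $L$ of $Z$ is then a Levi factor of a parabolic subgroup $P=LU$ defined over $\CC$. We have $T\subset L_F$, and $Z$ is the connected centre of $L$. The form $\tr(XY)$ is nondegenerate on $\mathfrak l=\Lie L$ and on $\mathfrak t=\Lie T$.

Let $\mathcal Q$ be the finite set of proper parabolic subalgebras of $\mathfrak l_{\overline F}$ containing $\mathfrak t$. The group $\Gal(E/F)$ acts on $\mathcal Q$ with no common fixed point. Indeed, for a fixed subalgebra, the sum of the coroots of its nilradical would be a Galois-invariant cocharacter of $T$ which is not central in $L$.

Choose $\xi\in\mathfrak t(F)$ satisfying two conditions.
\begin{enumerate}[(a)]
\item The element $\xi$ is regular, so that its centralizer in $L$ is $T$.
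\item If $w\in N_G(T_0)$ normalizes $L$ and $w\notin L$, then $X\mapsto\tr(\xi(wXw^{-1}-X))$ is nonzero on $\Lie Z$.
\end{enumerate}
These amount to finitely many nonempty open conditions, since each $w$ in (b) acts nontrivially on $Z$. Put
\[ L_+=\{x\in L(\OO):x\equiv1\bmod t\mm\},\qquad H=L_+\,U(\Kb), \]
and define
\[ \psi:H\to\OO/t^2\mm,\qquad\psi(xu)=\tr(\xi(x-1)). \]
This is a homomorphism, because $(x-1)(y-1)\equiv0\bmod t^2\mm$ for $x,y\in L_+$.

\begin{definition}
For a complex variety $f:X\to G$ and a semi-algebraic subset $S\subset X(\Kb)$, let $S_j=\{x\in S:f(x)\in H,\ \psi(f(x))=jt^2\}$. We put
\[ I(S)=\Vol(S_0)-\Vol(S_1),\qquad m_T([X])=I(X(\Kb)). \]
\end{definition}

By (V1) and (V3), the map $m_T$ is well defined and $\K(\Var_\CC)$-linear.

\subsection{Cancellation}
Consider the groups
\[ L_T=\{x\in L(\OO):(x\bmod t)\in T(\OO/t\OO)\},\qquad D_0=Z(\Kb)\,L_T\,U(\Kb)\supset H. \]
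By (a), an element $x\in L(\OO)$ lies in $L_T$ if and only if $x^{-1}\xi x\equiv\xi\bmod t$.

\begin{proposition}\label{prop:tri}
There is a semi-algebraic partition $G(\Kb)=D_0\sqcup D_1\sqcup D_2$ into unions of $H$-double cosets, together with
\begin{enumerate}[(i)]
\item a semi-algebraic map $D_1\to\mathcal Q$;
\item a semi-algebraic map $D_2\to H$, $A\mapsto c$, such that $c'=AcA^{-1}$ lies in $H$ and $\psi(c')-\psi(c)=t^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use three decompositions, whose factors can be chosen semi-algebraically.
\begin{itemize}
\item In the Bruhat decomposition $G=\bigsqcup_wPwP$, the factors can be chosen by piecewise morphisms.
\item For a parabolic subgroup $Q\subset L$, we have $L(\Kb)=Q(\Kb)L(\OO)$. Indeed, $Q\backslash L$ is proper, and $L\to Q\backslash L$ has Zariski local sections.
\item We have $L(\Kb)=L(\OO)T_0(\Kb)L(\OO)$. To see this, extend the image of $l\in L(\Kb)$ to an $\OO$-point of the wonderful compactification of the adjoint group \cite{DCP}. This compactification is covered by finitely many translates of its open cell $U_L^-\times\AA^s\times U_L^+$, where $U_L^\pm$ are opposite maximal unipotent subgroups. The $\OO$-point lies in one of them. So $g_1lg_2\in U_L^-(\OO)T_0(\Kb)U_L^+(\OO)$ for one of finitely many pairs $g_1,g_2\in L(\CC)$, and the three factors are rational functions of $l$.
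\end{itemize}
Let $X_\alpha$ denote root vectors for $T_0$. There are four cases for $A\notin D_0$, each a union of $H$-double cosets. Elements $u,u_1$ lie in $U(\Kb)$, and elements $l,l_1$ lie in $L(\Kb)$.

\emph{Case 1: $A=lu$ with $l\in Z(\Kb)L(\OO)$.} The element $\eta=l^{-1}\xi l-\xi$ of $[\mathfrak l,\mathfrak l]\otimes\OO$ is not divisible by $t$. Fix a basis of $[\mathfrak l,\mathfrak l]$ consisting of nilpotent elements. For one basis element $N$, the number $\tr(\eta N)$ is not divisible by $t$. Then $y=t^2/\tr(\eta N)$ lies in $t\mm$. For $c=u^{-1}\exp(yN)u$, both $c$ and $c'$ lie in $H$, and $\psi(c')-\psi(c)=y\tr(\eta N)=t^2$. We put $A$ in $D_2$.

\emph{Case 2: $A=u_1l_1wlu$, where $w\notin L$ normalizes $L$.} By (b), we can fix $X\in(\Lie Z)(F)$ with $\tr(\xi(wXw^{-1}-X))=1$. Let $z=\exp(t^2X)\in Z(F[[t]])$ and $c=u^{-1}zu$. Then $c'=u_1wzw^{-1}u_1^{-1}$, and $\psi(c')-\psi(c)=t^2$. We put $A$ in $D_2$.

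In the two remaining cases we will choose $k\in L(\OO)$ and a proper parabolic subgroup $Q\supset T_0$ of $L$ with the following properties.
\begin{enumerate}
\item[($*$)] The subalgebra $\mathfrak q(A)=\bar k^{-1}(\Lie Q)\bar k$ depends only on $HAH$. For every root $\alpha$ of the unipotent radical of $Q$ and every $y\in t^2\OO$, the element $c=u^{-1}k^{-1}\exp(yX_\alpha)ku$ of $H$ satisfies $c'\in H$ and $\psi(c')=0$.
\end{enumerate}

\emph{Case 3: $A=lu$ with $l\notin Z(\Kb)L(\OO)$.} Write $l=k_1sk$ with $k_1,k\in L(\OO)$ and $s\in T_0(\Kb)$. Let $Q$ be given by the roots of $L$ with $\val\alpha(s)\geq0$. It is proper, since otherwise $s\in Z(\Kb)T_0(\OO)$. The nilradical of $\mathfrak q(A)$ is the reduction of
\[ \{X\in\mathfrak l\otimes\OO:lXl^{-1}\in\mathfrak l\otimes\mm\}, \]
so it depends only on $HAH$. Also $c'=k_1\exp(\alpha(s)yX_\alpha)k_1^{-1}\equiv1\bmod t^2\mm$. This proves ($*$).

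\emph{Case 4: $A=u_1l_1wlu$, where $w$ does not normalize $L$.} Let $Q=L\cap w^{-1}Pw$. This is a proper parabolic subgroup of $L$, with unipotent radical $L\cap w^{-1}Uw$. Write $l=pk$ with $p\in Q(\Kb)$ and $k\in L(\OO)$. Then $k^{-1}Qk$ is the image of $P\cap A^{-1}PA$ in $L$, so its reduction depends only on $HAH$. Since $p\exp(yX_\alpha)p^{-1}\in w^{-1}Uw$, we have $c'\in U(\Kb)$. This proves ($*$).

We finish Cases 3 and 4 together. If $\xi\in\mathfrak q(A)$, then $\mathfrak q(A)$ contains $\mathfrak t$, because $\xi$ is regular semisimple. We put $A$ in $D_1$ and send it to $\mathfrak q(A)\in\mathcal Q$. Suppose that $\xi\notin\mathfrak q(A)$. A parabolic subalgebra is the orthogonal complement of its nilradical, so $b=\tr(\xi k^{-1}X_\alpha k)$ is a unit for some $\alpha$ as in ($*$). Taking $y=-t^2/b$ gives $\psi(c)=-t^2$, and we put $A$ in $D_2$.

Whenever there are finitely many options above, we take the first in a fixed order. All sets and maps are then semi-algebraic.
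\end{proof}

From now on, $I$ is formed with respect to $\mu_g$.

\begin{corollary}\label{cor:cancel}
We have $m_T([\mu_g])\equiv\LL^{2g\dim U}I(L_T^{2g})\pmod{\mathcal I}$.
\end{corollary}
\begin{proof}
Partition the tuples having an entry in $D_2$ according to the position of the first such entry.

Suppose that this entry is $A_j$, with associated elements $c$ and $c'$. Keep $A_j$, replace $B_j$ by $cB_j$, conjugate the earlier pairs by $c'$, and conjugate the later pairs by $c$. All entries stay in their double cosets, and $c$ can be recovered from $A_j$. So this is a semi-algebraic bijection of the piece onto itself. By \eqref{eq:comm}, it replaces $\mu_g$ by $c'\mu_gc^{-1}$. It therefore preserves the condition $\mu_g\in H$ and adds $t^2$ to $\psi(\mu_g)$. Hence $I$ vanishes on the piece.

If the entry is $B_j$, replace $A_j$ by $c^{-1}A_j$, and conjugate the earlier pairs by $c^{-1}$ and the later pairs by $c'^{-1}$. This replaces $\mu_g$ by $c^{-1}\mu_gc'$, and $I$ vanishes again.

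The remaining tuples outside $D_0^{2g}$ map to $\mathcal Q$ through their first entry in $D_1$. Every Galois orbit in $\mathcal Q$ corresponds to a field $F\subsetneq F'\subset E$. By (V4), these tuples contribute an element of $\mathcal I$.

On $D_0^{2g}$, the conditions defining $I$ depend only on the images of the entries in $L/Z$. Zariski local sections of $L\to L/Z$ give semi-algebraic bijections
\[ D_0\cong Z(\Kb)\times S\times U(\Kb),\qquad L_T\cong Z(\OO)\times S, \]
where $S$ is the image of $L_T$ in $L/Z$. Both $Z(\Kb)$ and $Z(\OO)$ have volume $[Z]$, and $U(\Kb)$ has volume $\LL^{\dim U}$. Thus $I(D_0^{2g})=\LL^{2g\dim U}I(L_T^{2g})$.
\end{proof}

\subsection{The main term}
Let $V$ be the orthogonal complement of $\mathfrak t$ in $\mathfrak l_F$. Since $\dim V+2\dim U=\dim G-\dim T$, the next result completes the proof of Theorem \ref{thm:torus}.

\begin{proposition}
We have $I(L_T^{2g})=\LL^{g\dim V}[T]^{2g}$.
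\end{proposition}
\begin{proof}
At a point $a=(a_i,b_i)_i$ of $T^{2g}$, identify the normal space in $L^{2g}$ with $V^{2g}$ by writing $A_i=a_i\exp X_i$ and $B_i=b_i\exp Y_i$. With $T$ acting on $V$ by conjugation, the differential of $C_i=[A_i,B_i]$ is
\[ dC_i=a_i(1-b_i)X_i-b_i(1-a_i)Y_i\in V. \]
Since $\xi$ is orthogonal to $V$, the function $f=\tr(\xi(\mu_g-1))$ vanishes to order two along $T^{2g}$. Let $\beta_a$ be its leading quadratic form on $V^{2g}$.

The deformation to the normal cone of $T^{2g}\subset L^{2g}$ is smooth over $F[[t]]$. Its $\OO$-points are $L_T^{2g}$, and its special fibre is $T^{2g}\times V^{2g}$. The functions $(\mu_g-1)/t$ and $f/t^2$ are regular on it. They restrict to $d\mu_g=\sum_idC_i$ and $\beta$ on the special fibre. By (V2),
\begin{equation}\label{eq:quadric}
I(L_T^{2g})=[\{d\mu_g=0,\ \beta=0\}]-[\{d\mu_g=0,\ \beta=1\}].
\end{equation}

Fix $a$. Write $V=V_i'\oplus V_i''$, where $V_i'$ is the common fixed space of $a_i$ and $b_i$, and $V_i''$ is the sum of the other root spaces. The form $\tr(\xi[X,Y])$, where the bracket is the Lie bracket, is nondegenerate on both summands. The map $dC_i$ vanishes on $(V_i')^2$ and sends $(V_i'')^2$ onto $V_i''$. Its kernel in $(V_i'')^2$ is
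\[ W_i''=\{((a_i^{-1}-1)Y,(b_i^{-1}-1)Y):Y\in V_i''\}, \]
which is the tangent space to simultaneous conjugation of the $i$-th pair. Put
\[ W_a=\bigoplus_i\big((V_i'\times0)\oplus W_i''\big),\qquad\dim W_a=g\dim V. \]
Each vector of $W_a$ is tangent to a formal curve along which every pair commutes: move $a_i$ in the centralizer of $b_i$, and conjugate the pair. Hence $d\mu_g$ and $\beta_a$ vanish on $W_a$.

We claim that $W_a$ is its own orthogonal complement for $\beta_a$. Let $v$ be orthogonal to $W_a$. If $\theta$ is the vector field conjugating the $i$-th pair by $Y\in V_i''$, then
\[ \theta f=\tr\big(\xi\,C_1\cdots(YC_i-C_iY)\cdots C_g\big). \]
Differentiating along $v$ gives $\tr(\xi[Y,dC_i(v)])=0$ for all such $Y$, so $dC_i(v)=0$. Modulo $W_a$, we may thus assume that $v=(0,Y_i)_i$ with $Y_i\in V_i'$. On $\bigoplus_i(V_i')^2$ we have $\beta_a=\sum_i\tr(\xi[X_i,Y_i])$. Orthogonality to the spaces $V_i'\times0$ now gives $Y_i=0$, which proves the claim.

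Stratify $T^{2g}$ so that $W\subset\ker d\mu_g$ are trivial vector bundles on each stratum, and choose a complement to $W$. For a nonzero vector $v$ in the complement, $\beta_a$ is a nonconstant affine function on $v+W_a$. These cosets contribute equally to the two terms of \eqref{eq:quadric}. What remains is the class of the total space of $W$, which is $\LL^{g\dim V}[T]^{2g}$.
\end{proof}

\section{Applications to simple groups}\label{sec:app}

Let $G$ be a connected reductive complex group. Every subgroup $\Gamma$ of its Weyl group is the splitting group of a maximal torus. Indeed, $\Gamma$ acts freely on $G/T_0$ on the right. Put $E=\CC(G/T_0)$ and $F=E^\Gamma$. The generic point gives an $F$-point of $G/N_G(T_0)$, that is, a maximal torus $T\subset G_F$. Its splitting field is $E$, and its cocharacter lattice is that of $T_0$, with the given action of $\Gamma$.

\subsection{Transcendental tori}
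Fix a Galois extension $E/F$ with group $\Gamma$, where $F\supset\CC$. A \emph{resolution} of a $\Gamma$-lattice $Y$ is an exact sequence
\[ 0\to C\to B\to Y\to0, \]
where $B$ is a permutation lattice and $B^{\Gamma'}\to Y^{\Gamma'}$ is surjective for every subgroup $\Gamma'$. These are the coflasque resolutions of \cite{CTS}. Given two resolutions, the maps $B\to Y$ and $B'\to Y$ factor through each other. Hence $C\oplus B'\cong B\times_YB'\cong C'\oplus B$.

The torus $T$ with cocharacter lattice $Y$ has a smooth projective toric compactification $\overline T$ over $F$ \cite{CHS}. The free abelian group $B$ on the rays of the fan gives a resolution, since each vector of $Y$ is uniquely a positive integral combination of the rays of a cone. Its kernel $C$ is dual to the geometric Picard group of $\overline T$.

Now let $\Gamma$ be an $\ell$-group, for a prime $\ell$. Let $a(F)$ be the ring of finite-dimensional continuous $\FF_\ell$-representations of $\Gal(\overline F/F)$, with relations for direct sums only. The indecomposable representations form a basis. Ekedahl's refined Euler characteristic \cite{Eke}, in the form used for tori by Scavia \cite[\S4]{Sca}, is a ring homomorphism $\K(\Var_F)\to a(F)[u]$ with
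\[ [X]\mapsto\sum_i[H^i_{\textup{\'et}}(X_{\overline F},\FF_\ell)]\,u^i\qquad\text{for smooth projective }X. \]
It sends $\LL$ to $u^2$, and varieties defined over $\CC$ into $\ZZ[u]$.

Let $\mathcal J\subset a(F)$ be spanned by the direct summands of representations induced from $\Gal(\overline F/F')$, for $F\subsetneq F'\subset E$. It is an ideal, by the projection formula. The identity of such a summand is a relative trace, so its dimension is divisible by $\ell$. The indecomposables of dimension prime to $\ell$ are therefore part of the natural basis of $\mathcal A=(a(F)/\mathcal J)\otimes\QQ$. We obtain a homomorphism
\[ \mathsf P:\K(\Var_F)\to\mathcal A[u]. \]
It kills $\mathcal I$, since the cohomology of a smooth projective $F'$-variety, viewed over $F$, is induced.

\begin{definition}
A $\Gamma$-lattice $Y$, with associated torus $T$, is \emph{transcendental} if $\mathsf P([T])$ is not a root of any nonzero polynomial with coefficients in $\ZZ[u]$. It is \emph{wild} if it has a resolution such that infinitely many indecomposables of dimension prime to $\ell$ occur as summands of tensor powers of $\overline C=C/\ell C$.
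\end{definition}

\begin{lemma}\label{lem:trans}
\begin{enumerate}[(i)]
\item If $0\to\ZZ^r\to Y\to Y'\to0$ is an exact sequence of lattices with trivial action on $\ZZ^r$, then $Y$ is transcendental if and only if $Y'$ is.
\item A lattice with a wild direct summand is transcendental.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(i)} The tori satisfy $[T]=(\LL-1)^r[T']$.

\textit{(ii)} A direct sum of resolutions is a resolution, so the lattice itself is wild. Let $d$ be its rank. The class $[T]$ is $[\overline T]$ minus the class of the normalized boundary, up to varieties of dimension at most $d-2$. So the coefficient of $u^{2d-2}$ in $\mathsf P([T])$ is $[\overline C]-[\overline B]$. This difference is independent of the resolution.

Suppose that $\mathsf P([T])$ satisfies a nonzero equation over $\ZZ[u]$. Then its value at all but finitely many $u\in\QQ$ is algebraic over $\QQ$. The algebraic elements of $\mathcal A$ form a subalgebra, so by interpolation all coefficients of $\mathsf P([T])$ are algebraic. The class $[\overline B]$ is algebraic because the Burnside ring of $\Gamma$ has finite rank. Hence the powers of $[\overline C]$ span a finite-dimensional space, which contradicts wildness.
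\end{proof}

\subsection{Three wild lattices}
Put $\Lambda_m=\ZZ^m+\ZZ\cdot\frac12(1,\ldots,1)$. The lattices below, and reductions of the kind used in Proposition \ref{prop:class}, are familiar from the rationality problem for generic tori \cite{CK,LPR}. What we need to prove is that they are wild.

\begin{proposition}\label{prop:wild}
The following lattices are wild.
\begin{enumerate}[(1)]
\item The dual $Y_1=\{y\in\ZZ^3:y_1+y_2+y_3\text{ even}\}$ of $\Lambda_3$, where $\Gamma=(\ZZ/2)^2$ acts on the coordinates by its three nontrivial characters.
\item The kernel $Y_2$ of the augmentation $\ZZ[\Gamma_1]\oplus\ZZ[\Gamma_2]\to\ZZ$, where $\Gamma=\Gamma_1\times\Gamma_2$ and the $\Gamma_i$ have odd prime order $\ell$.
\item The lattice $Y_3=\Lambda_3$, where $\Gamma=(\ZZ/2)^3$ acts by all sign changes.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Omega^n$, for $n\in\ZZ$, be the syzygies of the trivial module $\FF_\ell$. For a noncyclic elementary abelian $\ell$-group they are indecomposable, pairwise nonisomorphic, and of dimension $\pm1$ modulo $\ell$. Moreover, $\Omega^m\otimes\Omega^n$ is the direct sum of $\Omega^{m+n}$ and a free module. So a lattice is wild if some $\Omega^n$ with $n\neq0$ is a summand of a tensor power of $\overline C$.

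\textit{(1)} The orbit of $\frac12(1,1,1)$ generates $\Lambda_3$ and has sum zero. Hence $\Lambda_3$ is $\ZZ[\Gamma]$ modulo the norm element, and $Y_1$ is the augmentation ideal. We have $\hat H^0(\Gamma',Y_1)=\hat H^{-1}(\Gamma',\ZZ)=0$ for all $\Gamma'$, so all invariants are norms. Thus a surjection $\ZZ[\Gamma]^2\to Y_1$ gives a resolution, and $\overline C=\Omega^2$.

\textit{(2)} Let $\Gamma_i$ rotate an $\ell$-gon. The join of the two polygons is a $3$-sphere. Its cellular chain complex has terms
\[ K_3=\ZZ[\Gamma],\quad K_2=\ZZ[\Gamma]^2,\quad K_1=\ZZ[\Gamma]\oplus\ZZ[\Gamma_1]\oplus\ZZ[\Gamma_2],\quad K_0=\ZZ[\Gamma_1]\oplus\ZZ[\Gamma_2], \]
and $Y_2=\partial K_1$. Let $B=K_1\oplus\ZZ$, and send the extra generator to $y=(N_1,-N_2)$, where $N_i$ is the norm element of $\Gamma_i$. The $\Gamma_2$-invariants of $Y_2$ are generated by $y$ and the boundaries of the edges of the first polygon. The situation for $\Gamma_1$ is symmetric. For the other nontrivial subgroups, the invariants are $\ZZ y$. So $B\to Y_2$ gives a resolution.

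Its kernel $C$ is an extension of $\ZZ$ by $C'=\ker(K_1\to K_0)$. The exact sequence $0\to\ZZ\to K_3\to K_2\to C'\to0$ shows that $\overline{C'}=\Omega^{-2}$, of dimension $\ell^2+1$. As $\ell$ is odd, $\bigwedge^2\Omega^{-2}$ is a summand of $\Omega^{-2}\otimes\Omega^{-2}$. Its dimension is divisible by $\ell$, so it is free, and hence injective. Therefore the sequence
\[ \textstyle 0\to\bigwedge^2\Omega^{-2}\to\bigwedge^2\overline C\to\Omega^{-2}\to0 \]
splits, and $\Omega^{-2}$ is a summand of $\overline C^{\otimes2}$.

\textit{(3)} Let $w=\frac12(1,1,1)$. Let $B$ be free on the six vectors $\pm e_i$ and the eight vectors of $\Gamma w$. The invariants of a nontrivial subgroup are spanned by some of the $e_i$, so $B\to Y_3$ gives a resolution. Its kernel contains the invariant elements $x_i=[e_i]+[-e_i]$.

Write $H^*(\Gamma,\FF_2)=\FF_2[z_1,z_2,z_3]$, where $z_i$ records the sign of the $i$-th coordinate. For a module $N$, let
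\[ \mathcal H(N)=H^*(\Gamma,N)\otimes_{\FF_2[z_1,z_2,z_3]}\FF_2(z_1,z_2,z_3). \]
Short exact sequences give exact triangles of vector spaces. By induction along composition series, $\dim\mathcal H(N)\equiv\dim N\pmod2$, and the cup product $\mathcal H(N)\otimes\mathcal H(N')\to\mathcal H(N\otimes N')$ is an isomorphism. Since $\mathcal H$ kills modules induced from proper subgroups, $\mathcal H(\overline B)=0$. So the connecting map $\mathcal H(\overline{Y_3})\to\mathcal H(\overline C)$ is an isomorphism. It sends $e_i$ to $z_ix_i$.

In $\overline{Y_3}$ we have $e_1+e_2+e_3=0$. The vectors $e_1,e_2$ span a trivial submodule, with quotient $\FF_2$ generated by $w$. The coboundary of $w$ is $(z_1+z_3)e_1+(z_2+z_3)e_2$. Hence $\mathcal H(\overline{Y_3})$ is the quotient of the plane with basis $e_1,e_2$ by this vector. It follows that $\mathcal H(\overline C)$ is a line in which
\[ x_1=\rho\,x_2\neq0,\qquad\rho=\frac{z_2(z_2+z_3)}{z_1(z_1+z_3)}. \]

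In a decomposition of $\overline C^{\otimes j}$ into indecomposables, exactly one summand $N_j$ has $\mathcal H(N_j)\neq0$. This space is a line, so $N_j$ has odd dimension. The projections of $x_1^{\otimes j}$ and $x_2^{\otimes j}$ are invariant vectors of $N_j$ whose ratio in $\mathcal H(N_j)$ is $\rho^j$. A module has only finitely many vectors, and the $\rho^j$ are distinct. So the $N_j$ fall into infinitely many isomorphism classes.
\end{proof}

\subsection{Failure of finite generation}

\begin{proposition}\label{prop:class}
Let $G$ be a simple group other than $\SL_p$ ($p$ prime), $\PGL_n$, $\SO_n$, $\Sp_{2n}$ and $G_2$. Then its cocharacter lattice is transcendental for some elementary abelian subgroup $\Gamma$ of the Weyl group.
\end{proposition}
\begin{proof}
We use Lemma \ref{lem:trans} and Proposition \ref{prop:wild} throughout. Suppose that $\Gamma$ acts on the coordinates of $\Lambda_m$ by sign characters, and that exactly three distinct characters occur. Then $\Lambda_3$ is a direct summand of $\Lambda_m$. To see this, replace one basis vector in each of the three blocks by the sum of the basis vectors of that block.

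\emph{Spin groups other than $\Spin_8$.} The character lattice of $\Spin_{2m+1}$ and of $\Spin_{2m}$ is $\Lambda_m$, with $m\geq3$. Let $(\ZZ/2)^2$ act by its three nontrivial characters, with multiplicities $(1,1,m-2)$. For $\Spin_{2m}$ with $m\geq6$ even, use $(2,2,m-4)$ instead. In type $D$ only even sign changes then occur, so $\Gamma$ lies in the Weyl group. The cocharacter lattice has $Y_1$ as a summand. This includes $\SL_4=\Spin_6$.

\emph{The groups $\textup{PSp}_6$, $\textup{PSO}_8$ and $\Spin_8$.} The root lattice of $C_3$ is $\Lambda_3$ with respect to the orthogonal roots $e_1\pm e_2$, $2e_3$. That of $D_4$ is $\Lambda_4$ with respect to $e_1\pm e_2$, $e_3\pm e_4$. The reflections in these roots give all sign changes. So we can make $Y_1$ a summand of the cocharacter lattice of either adjoint group. The cocharacter lattice of $\Spin_8$ is the coroot lattice $\Lambda_4$, and we can make $Y_3$ a summand of it.

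\emph{The remaining groups not of type $A$.} It suffices to find a Levi subgroup $L$ of type $C_3$ or $D_4$ with connected centre. We then take $\Gamma$ in the Weyl group of $L$, and apply Lemma \ref{lem:trans}(i) to the quotient by this centre. The centre is connected if and only if every character of $T_0$ in the rational span of the roots of $L$ lies in the root lattice of $L$.

This always holds if $G$ is adjoint. That covers the adjoint groups of types $C_m$ ($m\geq3$), $D_m$ ($m\geq4$), $F_4$, $E_6$, $E_7$ and $E_8$. For a half-spin group of type $D_m$ with $m\geq6$, a character whose last coordinate is zero lies in the root lattice, so the condition holds for $D_4$ in the first four coordinates. The half-spin groups of type $D_4$ are isomorphic to $\SO_8$. For simply connected $E_6$ and $E_7$, take $D_4\subset E_6$. A character in the span of $D_4$ is a weight of both $D_4$ and $E_6$. So twice and three times this character lie in the root lattice of $D_4$, and the condition holds.

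\emph{Type $A$.} Let $G=\SL_n/\mu_d$ with $e=n/d>1$. The cocharacter lattice is $Y/\ZZ(1,\ldots,1)$, where
\[ \textstyle Y=\{y\in\ZZ^n:e\text{ divides }\sum_iy_i\}. \]
It suffices to treat $Y$. Choose a prime $\ell\mid e$, and let $\Gamma$ permute the coordinates with all orbits of size $\ell$. Then $Y=Y_0\oplus\ZZ$, where $Y_0$ consists of the vectors with sum zero. The second summand is generated by $e/\ell$ times the sum of one orbit. A repeated orbit splits off from $Y_0$ as a permutation lattice.

If $\ell$ is odd, then $n\geq2\ell$, since $G\neq\SL_\ell$. Take $\Gamma=\Gamma_1\times\Gamma_2$, with orbits of the two types $\Gamma_1$ and $\Gamma_2$. Then $Y_2$ is a summand of $Y_0$.

If $\ell=2$, we may assume that $n\geq6$, since $\SL_4$ has been treated and $\SL_4/\mu_2=\SO_6$. Take $\Gamma=(\ZZ/2)^2$, with all three types of orbits of size two. Then $Y_0$ has the summand $\{(a_j,b_j)_{j=1}^3:\sum_j(a_j+b_j)=0\}$. The map $(a_j,b_j)_j\mapsto(a_j-b_j)_j$ sends it onto $Y_1$, and $\Gamma$ acts trivially on the kernel.
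\end{proof}

\begin{theorem}\label{thm:fail}
Let $G$ be as in Proposition \ref{prop:class}. In $\Kt(\Stck_{[G/G]})$ there is no relation
\[ f(\LL)\,v_n=a_0v_0+\cdots+a_{n-1}v_{n-1},\qquad 0\neq f\in\ZZ[x],\quad a_i\in\Kt(\Stck_\CC). \]
\end{theorem}
\begin{proof}
Pull such a relation back to $G$ and clear denominators using (K1). We get $\sum_{i\leq n}b_i[\mu_i]=0$ in $\K(\Var_G)$, where $b_i\in\K(\Var_\CC)$ and $b_n$ is a nonzero polynomial in $\LL$. Let $T\subset G_F$ be the maximal torus attached to the subgroup $\Gamma$ of Proposition \ref{prop:class}. Applying $\mathsf P\circ m_T$ and Theorem \ref{thm:torus} gives
\[ \sum_{i\leq n}\mathsf P(b_i)\,u^{2i(\dim G-\dim T)}\,\mathsf P([T])^{2i}=0 . \]
The coefficients lie in $\ZZ[u]$, and the leading one is nonzero. This contradicts transcendence.
\end{proof}

The groups $\SL_p$ require a different argument, which works only in the ring $\K$ of \cite{GHV}.

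\begin{theorem}\label{thm:slp}
For $G=\SL_p$ with $p\geq5$ prime, there is no relation \eqref{eq:relation} in $\K(\Stck_{[G/G]})$.
\end{theorem}
\begin{proof}
Let $T\subset G_F$ be attached to $\Gamma=\FF_p\rtimes\FF_p^\times\subset S_p$. Its cocharacter lattice $Y$ is the augmentation ideal of $\ZZ[\FF_p]$.

Given $\mathfrak Y\to[G/G]$, consider its fibre over the point $1:\Spec F\to[G/G]$. Each point of the fibre determines a homomorphism from its automorphism group in $\mathfrak Y$ to $G$. The points where this homomorphism is injective, with image containing $T$, form a constructible set. They have no automorphisms in the fibre, so this set has a class $\Phi([\mathfrak Y])\in\K(\Var_F)$. The map $\Phi$ respects scissor relations, and $\Phi(v_g)=[T]^{2g}$. For $a\in\K(\Stck_\CC)$ we have $\Phi(av)=a^0\Phi(v)$, where $a^0\in\K(\Var_\CC)$ is obtained by keeping the points without automorphisms. A relation \eqref{eq:relation} would thus give
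\[ [T]^{2n}=\sum_{i<n}a_i^0\,[T]^{2i}. \]

By \cite{LL,Bit}, there is a ring homomorphism from $\K(\Var_F)$ to the monoid ring of stable birational classes of geometrically integral $F$-varieties. It sends a connected smooth projective variety to its class if it is geometrically connected, and to $0$ otherwise. Since $Y^\Gamma=0$, no nonzero cone in the fan of $\overline T$ is Galois stable. So $[T]$ is sent to the class of $\overline T$. We conclude that $\overline T^{2n}$ is stably birational to $\overline T^{2i}\times X_F$, for some $i<n$ and some smooth projective complex variety $X$.

The geometric N\'eron--Severi lattice, up to adding permutation lattices, is a stable birational invariant. Dualizing, we obtain
\begin{equation}\label{eq:stable}
C^{2n}\oplus B'\cong C^{2i}\oplus B'',
\end{equation}
where $C$ is the kernel of the toric resolution of $Y$, and $B',B''$ are permutation lattices.

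Let $\omega$ be the tautological character of $\FF_p^\times$. For a $\Gamma$-lattice $N$, let $\nu(N)$ be the multiplicity of $\omega$ in $\hat H^0(\FF_p,N)$ minus that of $\omega^{-1}$. If $N$ is a permutation lattice, this cohomology group is a permutation module, so $\nu(N)=0$. The resolution gives an exact sequence
\[ 0\to\hat H^{-1}(\FF_p,Y)\to\hat H^0(\FF_p,C)\to\hat H^0(\FF_p,B)\to0 . \]
Its first term is the augmentation ideal modulo its square, which is $\omega$. Since $p\geq5$, we have $\omega\neq\omega^{-1}$, and so $\nu(C)=1$. This contradicts \eqref{eq:stable}.
\end{proof}

Theorem \ref{intro:fail} follows from Theorems \ref{thm:fail} and \ref{thm:slp} and the discussion of \eqref{eq:relation} in Section \ref{sec:handle}.

\begin{thebibliography}{99}

\bibitem{Bit} F.~Bittner. The universal Euler characteristic for varieties of characteristic zero. \emph{Compos. Math.}, 140, 2004.

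\bibitem{Boy} M.~Boyarchenko. Characters of unipotent groups over finite fields. \emph{Selecta Math.}, 16, 2010.

\bibitem{Bri} T.~Bridgeland. An introduction to motivic Hall algebras. \emph{Adv. Math.}, 229, 2012.

\bibitem{CLL} A.~Chambert-Loir and F.~Loeser. Motivic height zeta functions. \emph{Amer. J. Math.}, 138, 2016. arXiv:1302.2077.

\bibitem{CHS} J.-L.~Colliot-Th\'el\`ene, D.~Harari, and A.~N.~Skorobogatov. Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann). \emph{Expo. Math.}, 23, 2005.

\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc. La $R$-\'equivalence sur les tores. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 10, 1977.

\bibitem{CK} A.~Cortella and B.~Kunyavski\u{\i}. Rationality problem for generic tori in simple groups. \emph{J. Algebra}, 225, 2000.

\bibitem{DCP} C.~De Concini and C.~Procesi. Complete symmetric varieties. In \emph{Invariant Theory}, Lecture Notes in Math. 996. Springer, 1983.

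\bibitem{DL} P.~Deligne and G.~Lusztig. Representations of reductive groups over finite fields. \emph{Ann. of Math.}, 103, 1976.

\bibitem{Eke} T.~Ekedahl. The Grothendieck group of algebraic stacks. arXiv:0903.3143.

\bibitem{GP} \'A.~Gonz\'alez-Prieto. Motivic theory of representation varieties via Topological Quantum Field Theories. arXiv:1810.09714.

\bibitem{GHV} \'A.~Gonz\'alez-Prieto, M.~Hablicsek, and J.~Vogel. Arithmetic-geometric correspondence of character stacks via Topological Quantum Field Theory. arXiv:2309.15331.

\bibitem{GLM} \'A.~Gonz\'alez-Prieto, M.~Logares, and V.~Mu\~noz. A lax monoidal Topological Quantum Field Theory for representation varieties. \emph{Bull. Sci. Math.}, 161, 2020.

\bibitem{GLMaff} \'A.~Gonz\'alez-Prieto, M.~Logares, and V.~Mu\~noz. Representation variety for the rank one affine group. arXiv:2005.01841.

\bibitem{HV} M.~Hablicsek and J.~Vogel. Virtual classes of representation varieties of upper triangular matrices via Topological Quantum Field Theories. \emph{SIGMA}, 18:095, 2022.

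\bibitem{HRV} T.~Hausel and F.~Rodr\'iguez-Villegas. Mixed Hodge polynomials of character varieties. \emph{Invent. Math.}, 174, 2008.

\bibitem{Howe} R.~Howe. Tamely ramified supercuspidal representations of $\GL_n$. \emph{Pacific J. Math.}, 73, 1977.

\bibitem{HK} E.~Hrushovski and D.~Kazhdan. Integration in valued fields. In \emph{Algebraic Geometry and Number Theory}, Progr. Math. 253. Birkh\"auser, 2006.

\bibitem{Kir} A.~A.~Kirillov. Unitary representations of nilpotent Lie groups. \emph{Russian Math. Surveys}, 17, 1962.

\bibitem{Lang} S.~Lang. Algebraic groups over finite fields. \emph{Amer. J. Math.}, 78, 1956.

\bibitem{LL} M.~Larsen and V.~Lunts. Motivic measures and stable birational geometry. \emph{Mosc. Math. J.}, 3, 2003.

\bibitem{LPR} N.~Lemire, V.~L.~Popov, and Z.~Reichstein. Cayley groups. \emph{J. Amer. Math. Soc.}, 19, 2006.

\bibitem{LMN} M.~Logares, V.~Mu\~noz, and P.~Newstead. Hodge polynomials of $\SL(2,\CC)$-character varieties for curves of small genus. \emph{Rev. Mat. Complut.}, 26, 2013.

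\bibitem{MP} A.~Moy and G.~Prasad. Unrefined minimal $K$-types for $p$-adic groups. \emph{Invent. Math.}, 116, 1994.

\bibitem{NP} J.~Nicaise and S.~Payne. A tropical motivic Fubini theorem with applications to Donaldson--Thomas theory. \emph{Duke Math. J.}, 168, 2019. arXiv:1703.10228.

\bibitem{Sawin} S.~Sawin. Direct sum decompositions and indecomposable TQFTs. \emph{J. Math. Phys.}, 36, 1995.

\bibitem{Sca} F.~Scavia. On the motivic class of an algebraic group. arXiv:1808.00056.

\bibitem{Vogel} J.~Vogel. Motivic Higman's conjecture. arXiv:2301.02439.

\end{thebibliography}
\end{document}
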